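\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\dic}{\vec{\chi}}
\DeclareMathOperator{\dist}{dist}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{Short directed cycles in digraphs of dichromatic number at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar conjectured that every digraph of order $n$ which cannot be partitioned into two acyclic subdigraphs has a directed cycle of length $O(\sqrt n)$.
Keevash, Li, Mohar and Reed proved this up to a factor $\sqrt{\log n\log\log n}$, and showed that the order $\sqrt n$ would be best possible.
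We prove the conjecture.
It follows from a statement about arbitrary digraphs: the vertices of any digraph of order $n$ can be coloured with two colours so that any two vertices of a monochromatic strong component are at distance $O(\sqrt n)$.
We also improve the upper bound on the digirth of digraphs of order $n$ with dichromatic number greater than $k$, for every fixed $k\geq 3$.
\end{abstract}

\section{Introduction}

If a graph has few vertices and large chromatic number, then some ball of small radius already needs many colours.
Kierstead, Szemer\'edi and Trotter~\cite{KST84} made this precise.

\begin{theorem}[Kierstead, Szemer\'edi and Trotter~\cite{KST84}]\label{thm:KST}
Let $c$ and $k$ be positive integers and let $G$ be a graph of order $n$.
If every ball of radius $2kn^{1/k}$ induces a $c$-colourable subgraph, then $\chi(G)\leq k(c-1)+1$.
\end{theorem}

Taking $c=k=2$, one sees that every graph of order $n$ which is not $3$-colourable has an odd cycle of length $O(\sqrt n)$.

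In digraphs, directed cycles take the place of odd cycles.
All our digraphs are finite and loopless, and they may contain directed cycles of length two.
The \emph{dichromatic number} $\dic(D)$, introduced by Neumann-Lara~\cite{NL82}, is the least number of colours in a vertex colouring of $D$ with no monochromatic directed cycle.
The \emph{digirth} of $D$ is the length of a shortest directed cycle, and is infinite if $D$ is acyclic.
Let $G(k,n)$ be the largest digirth of a digraph $D$ of order $n$ with $\dic(D)>k$.
A directed cycle shows that $G(1,n)=n$.
The next case is the subject of a conjecture of Mohar, recorded in~\cite{KLMR13}.

\begin{conjecture}[Mohar, see~\cite{KLMR13}]\label{conj:mohar}
$G(2,n)=O(\sqrt n)$.
\end{conjecture}

To our knowledge, the best bounds so far are the following ones. Logarithms are in base $2$.

\begin{theorem}[Keevash, Li, Mohar and Reed~\cite{KLMR13}]\label{thm:KLMR}
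For $n\geq 3$ and $k\geq 2$,
\[
\lfloor n^{1/k}\rfloor\;\leq\; G(k,n)\;\leq\;(3\log n\log\log n)^{1-1/k}\,n^{1/k}.
\]
\end{theorem}

For $k=2$, the lower bound is easy to see.
Take $g$ disjoint directed cycles of length $g$, indexed modulo $g$, and add all arcs from each of them to the next one.
This digraph has $g^2$ vertices and digirth $g$.
If none of the $g$ cycles is monochromatic in a $2$-colouring, then choosing a vertex of colour $1$ in each of them gives a monochromatic directed cycle.

An upper bound of the above shape can be obtained by repeatedly taking a small set of vertices which meets all directed cycles, using a theorem of Seymour~\cite{Sey95}.
Such an argument does not reach Conjecture~\ref{conj:mohar}: by an example of Alon given in~\cite{Sey95}, a logarithmic factor is necessary in Seymour's theorem.
The difficulty is that, unlike a ball in a graph with no short odd cycle, a ball in a digraph of large digirth may contain directed cycles.
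One therefore has to cut again inside each ball, and the successive cuts add up.

\medskip

In this paper, we prove Conjecture~\ref{conj:mohar}. We make no attempt to optimise the constant.

\begin{theorem}\label{thm:girth}
Every digraph of order $n$ with dichromatic number at least $3$ has a directed cycle of length at most $10^6\sqrt n$.
Hence $G(2,n)=\Theta(\sqrt n)$.
\end{theorem}

We obtain it from a result which makes no assumption on the digirth.
Given a vertex colouring of $D$, a \emph{monochromatic strong component} is a strong component of the subdigraph induced by a colour class.
The \emph{weak diameter} of a set $X$ in $D$ is the maximum of $\dist_D(x,y)$ over all $x,y\in X$, where $\dist_D(x,y)$ is the length of a shortest directed path from $x$ to $y$ in $D$.

\begin{theorem}\label{thm:diam}
Let $D$ be a digraph of order $n$.
Every colouring of at most $\sqrt n$ vertices with the colours $1$ and $2$ extends to a $2$-colouring of $D$ in which every monochromatic strong component has weak diameter at most $9\cdot 10^5\sqrt n$ in $D$.
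\end{theorem}

Theorem~\ref{thm:diam} is proved in Section~\ref{sec:colour}.
In Subsection~\ref{subsec:cons}, we derive Theorem~\ref{thm:girth} and a directed counterpart of the case $k=2$ of Theorem~\ref{thm:KST}.
We also lower the exponent $1-1/k$ in Theorem~\ref{thm:KLMR} to $1-2/k$, up to a constant factor (Corollary~\ref{cor:k}).
We do not determine the order of $G(k,n)$ for $k\geq 3$.

\medskip

Our starting point is the levelling argument with which Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACH+19} found subdivisions in digraphs of large dichromatic number.
They observe that an arc advances by at most one level of a breadth-first search.
So, if consecutive levels receive different palettes, then no monochromatic directed cycle leaves its level.
Each use of this observation doubles the number of colours, whereas we need to use it an unbounded number of times with two colours in all.
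We therefore colour only the two levels on either side of a cut, and we arrange that no vertex is ever needed for two cuts.

This requires cuts which are sparse in every ball of small weight, although they may be large overall.
They are constructed in Section~\ref{sec:cuts}.
We take a cut of minimum cost, and compare it with the cuts obtained by replacing its part inside a ball with two levels of that ball.
This comparison is adapted from Papasoglu's work~\cite{Pap20} on the Uryson width of metric spaces.
Two further ingredients are standard for digraphs.
The first is to use, at each vertex, the lighter of its out-ball and its in-ball, as in~\cite{Sey95}.
The second is to treat separately a vertex whose two balls are both heavy, as in the low-diameter decompositions of Bernstein, Nanongkai and Wulff-Nilsen~\cite{BNW22}.

\section{Cuts in weighted digraphs}\label{sec:cuts}

Throughout this section, $H$ is a digraph and $w$ assigns a positive weight to each of its vertices.
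For $X\subseteq V(H)$, we write $w(X)$ for the total weight of $X$, and $H\langle X\rangle$ for the subdigraph induced by $X$.
The \emph{boundary} $\partial U$ of a set $U\subseteq V(H)$ is the set of all tails and heads of arcs going from $U$ to $V(H)\setminus U$.
Arcs entering $U$ do not contribute to it.

\subsection{Levels and balls}

For a vertex $v$ and a nonnegative integer $i$, the $i$th \emph{out-level} and \emph{in-level} of $v$ are
\[
L^+(v,i)=\{u : \dist_H(v,u)=i\}\qquad\text{and}\qquad L^-(v,i)=\{u : \dist_H(u,v)=i\}.
\]
For a \emph{sign} $s\in\{+,-\}$ and a real $r\geq0$, the \emph{ball} $B^s(v,r)$ is the union of the levels $L^s(v,i)$ with $i\leq r$.
We also set $S^s(v,i)=L^s(v,i)\cup L^s(v,i+1)$.
An arc leaving $B^+(v,i)$ has both ends in $S^+(v,i)$, and an arc entering $B^-(v,i)$ has both ends in $S^-(v,i)$.

\begin{lemma}\label{lem:levels}
Let $v$ be a vertex, let $s$ be a sign, and let $r\geq 0$ and $d\geq 1$ be integers.
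There is an integer $i$ with $r\leq i<r+2d$ such that $w(S^s(v,i))\leq w(B^s(v,r+2d))/d$.
\end{lemma}
\begin{proof}
The $d$ sets $S^s(v,r+2j)$, $0\leq j<d$, are pairwise disjoint subsets of $B^s(v,r+2d)$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $U\subseteq V(H)$, let $v$ be a vertex and let $i\geq 0$ be an integer.
Set $U^+=U\cup B^+(v,i)$ and $U^-=U\setminus B^-(v,i)$.
Then, for each sign $s$,
\[
\partial U^s\subseteq \big(\partial U\setminus B^s(v,i)\big)\cup S^s(v,i).
\]
\end{lemma}
\begin{proof}
Let $xy$ be an arc with $x\in U^s$ and $y\notin U^s$.

Suppose that $s=+$, so $y\notin U\cup B^+(v,i)$.
If $x\in B^+(v,i)$, then $xy$ leaves this ball, and $x,y\in S^+(v,i)$.
Otherwise $x\in U$, and $x,y\in\partial U\setminus B^+(v,i)$.

Suppose that $s=-$, so $x\in U\setminus B^-(v,i)$.
If $y\in B^-(v,i)$, then $xy$ enters this ball, and $x,y\in S^-(v,i)$.
Otherwise $y\notin U$, and $x,y\in\partial U\setminus B^-(v,i)$.
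\end{proof}

\subsection{Locally sparse cuts}

The next lemma is our main tool.
Its cut does not have to be balanced.
When it is not, the heavy side gains something else: the balls of a prescribed sign become much lighter there.

\begin{lemma}\label{lem:cut}
Let $r\geq 0$ and $d\geq 1$ be integers, and let $W$ and $M$ be positive reals such that $w(V(H))\leq W$ and $M\leq 3W/5$.
Suppose that each vertex $v$ is given a sign $\sigma(v)$ such that $w(B^{\sigma(v)}(v,r+2d))\leq M$.
Then, for each sign $s$, there is a set $U\subseteq V(H)$ with the following properties.
\begin{enumerate}[(a)]
\item $w(\partial U)\leq 3W/d$.
\item $w(\partial U\cap B^{\sigma(v)}(v,r))\leq 7M/d$ for every vertex $v$.
\item For each $X\in\{U,V(H)\setminus U\}$, either $w(X)\leq 9W/10$, or $w(X\cap B^s(v,r))\leq M/6$ for every vertex $v$ with $\sigma(v)=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reversing all arcs, changing all signs and replacing $U$ by its complement preserves the statement.
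So we may assume that $s=+$.
For $U\subseteq V(H)$, set
\[
f(U)=\left|w(U)-\frac{9W}{20}\right|\qquad\text{and}\qquad J(U)=w(\partial U)+\frac 6d\,f(U).
\]
Choose $U$ with $J(U)$ minimum.
We have $J(U)\leq J(\emptyset)=\frac 6d\cdot\frac{9W}{20}$.
This gives (a).
It also gives $f(U)\leq 9W/20$, and so $w(U)\leq 9W/10$, which is (c) for $X=U$.

Let $v$ be a vertex.
By Lemma~\ref{lem:levels}, there is $i$ with $r\leq i<r+2d$ and $w(S^{\sigma(v)}(v,i))\leq M/d$.
Set $U_v=U\cup B^+(v,i)$ if $\sigma(v)=+$, and $U_v=U\setminus B^-(v,i)$ if $\sigma(v)=-$.
By Lemma~\ref{lem:exchange},
\[
w(\partial U_v)\leq w(\partial U)-w(\partial U\cap B^{\sigma(v)}(v,r))+\frac Md.
\]
Since $J(U)\leq J(U_v)$, we obtain
\begin{equation}\label{eq:opt}
w(\partial U\cap B^{\sigma(v)}(v,r))\leq \frac Md+\frac 6d\,\big(f(U_v)-f(U)\big).
\end{equation}
The sets $U$ and $U_v$ differ only inside a ball of weight at most $M$.
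Hence $f(U_v)-f(U)\leq M$, and (b) follows from~\eqref{eq:opt}.

It remains to prove (c) for $X=V(H)\setminus U$.
Suppose that it fails.
Then $w(U)<W/10$, and some vertex $v$ with $\sigma(v)=+$ satisfies $w(B^+(v,r)\setminus U)>M/6$.
The number $b=w(U_v)-w(U)$ thus satisfies $M/6<b\leq M\leq 3W/5$.
As $f(U)=9W/20-w(U)$, we have
\[
f(U_v)-f(U)=\max\left\{-b,\;2w(U)+b-\frac{9W}{10}\right\}.
\]
The first term is less than $-M/6$.
The second is less than $W/5+3W/5-9W/10=-W/10\leq -M/6$.
So the right-hand side of~\eqref{eq:opt} is negative, a contradiction.
\end{proof}

\section{Colourings with monochromatic strong components of small diameter}\label{sec:colour}

A \emph{partial colouring} of a digraph $H$ assigns a colour from $\{1,2\}$ to some of its vertices.
Let $U\subseteq V(H)$ be a set whose boundary contains no coloured vertex.
To \emph{split $H$ along $U$} is to give colour $1$ to $\partial U\cap U$, to give colour $2$ to $\partial U\setminus U$, and to replace $H$ by the two \emph{parts} $H\langle U\rangle$ and $H-U$.
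A part may be split in turn, boundaries being then taken in that part.
The parts can be coloured independently, by the following form of the parity argument of~\cite{ACH+19}.

\begin{lemma}\label{lem:split}
Suppose that $H$ is split along $U$, and that the resulting partial colouring is extended in any way to $V(H)$.
Then each monochromatic strong component of $H$ is a monochromatic strong component of one of the two parts.
\end{lemma}
\begin{proof}
A strong subdigraph which meets both parts contains an arc from $U$ to $V(H)\setminus U$.
The tail of this arc has colour $1$ and its head has colour $2$.
\end{proof}

To keep later cuts away from coloured vertices, we make these vertices heavy.
Let $H$ be a partially coloured digraph and let $t>0$ be a real.
Define $w_t(v)=t$ if $v$ is coloured, and $w_t(v)=1$ otherwise.
Splitting $H$ along $U$ increases the weight of any set $X$ by at most $t\cdot w_t(X\cap\partial U)$, the latter weight being measured before the split.

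Set $A=2\cdot 10^5$.
We say that $H$ is \emph{$t$-light} if there are nonnegative reals $W$ and $M$ with $WM\leq t^4$ such that
\[
w_t(V(H))\leq W\qquad\text{and}\qquad \min\big\{w_t(B^+(v,At)),\,w_t(B^-(v,At))\big\}\leq M\quad\text{for all }v\in V(H).
\]
Only the product $WM$ is constrained.
This lets us make progress by decreasing either the total weight or the weight of the balls.

\begin{theorem}\label{thm:light}
Let $t>0$ and let $H$ be a $t$-light partially coloured digraph.
Then the partial colouring extends to a $2$-colouring in which every monochromatic strong component has weak diameter at most $4.5\cdot 10^5\,t$ in $H$.
\end{theorem}
\begin{proof}
Let $q=0.985$.
We use induction on the least integer $j\geq 0$ such that $q^jt<1$.
Let $W$ and $M$ witness that $H$ is $t$-light.
We may assume that $H$ has a vertex.
If $t<1$, then every vertex has weight at least $t$, so $t^2\leq WM\leq t^4$, which is impossible.
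Hence $t\geq 1$.

In the rest of the proof, $w$ stands for $w_t$ with respect to the current partial colouring. Set
\[
\rho=\lfloor At\rfloor\qquad\text{and}\qquad d=\lceil 700t\rceil .
\]
Since $t\geq 1$, we have $4d\leq 2804t$ and $\rho-4d\geq At-2805t\geq Aqt$.

Call a part $H'$ \emph{reduced} if there are $W'$ and $M'$ with $W'M'\leq 0.94\,t^4$ such that $w(V(H'))\leq W'$ and every vertex of $H'$ has an out-ball or an in-ball in $H'$ of radius $\rho-4d$ and weight at most $M'$.
We have $q^4>0.94$, $w_{qt}\leq w_t$ and $Aqt\leq\rho-4d$.
So a reduced part is $qt$-light, and the induction hypothesis applies to it.

\begin{claim}\label{claim:heavy}
Suppose that some vertex $x$ satisfies $w(B^+(x,\rho))>3W/5$ and $w(B^-(x,\rho))>3W/5$.
Then $H$ can be split into three parts, two of which are reduced, while the vertex set of the third has weak diameter at most $4.5\cdot 10^5\,t$ in $H$.
\end{claim}
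\begin{subproof}
All balls and levels in this subproof are those of $H$.
The hypothesis forces $M>3W/5$, so $W^2\leq\frac53t^4$.
In particular $W\leq 2t^2$, and thus $1.01W/d<t$.
Consequently, a set of weight at most $1.01W/d$ contains no coloured vertex.
Colouring such a set adds at most $1.01tW/d\leq W/100$ to the total weight.

By Lemma~\ref{lem:levels}, there is $i$ with $\rho\leq i<\rho+2d$ and $w(S^+(x,i))\leq W/d$.
The boundary of $U=B^+(x,i)$ lies in $S^+(x,i)$, so we can split $H$ along $U$.
The total weight is now at most $1.01W$.
By Lemma~\ref{lem:levels} again, there is $i'$ with $\rho\leq i'<\rho+2d$ and $w(S^-(x,i'))\leq 1.01W/d$.
The boundary of $U'=U\setminus B^-(x,i')$ in $H\langle U\rangle$ lies in $S^-(x,i')$, so we can split $H\langle U\rangle$ along $U'$.

The part $H-U$ avoids $B^+(x,\rho)$, and the part $H\langle U'\rangle$ avoids $B^-(x,\rho)$.
So each of them has weight at most $2W/5+2W/100\leq W/2$.
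As $(W/2)^2\leq\frac5{12}t^4$, both are reduced, with $W'=M'=W/2$.
The third part has vertex set $B^+(x,i)\cap B^-(x,i')$.
Going through $x$, any of its vertices reaches any other in $H$ in at most $i'+i\leq 2\rho+4d\leq 4.5\cdot10^5\,t$ steps.
\end{subproof}

\begin{claim}\label{claim:light}
Suppose that there is no vertex $x$ as in Claim~\ref{claim:heavy}.
Then $H$ can be split into four reduced parts.
\end{claim}
\begin{subproof}
Give each vertex $v$ the sign $\sigma(v)$ of the lighter of its two balls of radius $\rho$ in $H$.
This ball has weight at most $\min\{M,3W/5\}$.
Decreasing $M$ if necessary, we may therefore assume that $M\leq 3W/5$.
Then $M^2\leq WM\leq t^4$, so $M\leq t^2$.
The signs are now fixed.
In a part $H'$, we call the balls $B^{\sigma(v)}(v,\cdot)$ of $H'$ \emph{designated}.
When a part is split, the balls of the new parts are subsets of the corresponding old balls.

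We first describe one step.
Let $H'$ be $H$ or one of its parts.
Suppose that $H'$ has weight at most $W'$ and that its designated balls of radius $r+2d$ have weight at most $M'$, where $M'\leq 3W'/5$ and $M'\leq 2t^2$.
Choose a sign $s$, and let $U$ be given by Lemma~\ref{lem:cut} applied to $H'$.
Each $v\in\partial U$ belongs to its own designated ball, so (b) yields
\[
w(v)\leq \frac{7M'}{d}\leq\frac{M'}{100t}<t.
\]
Thus no vertex of $\partial U$ is coloured, and we can split $H'$ along $U$.
By (a), this adds at most $3tW'/d\leq W'/100$ to the weight of $H'$.
By (b), it adds at most $7tM'/d\leq M'/100$ to the weight of each designated ball of radius $r$.
Together with (c), this shows that each of the two new parts satisfies one of the following:
\begin{enumerate}[(i)]
\item its weight is at most $0.91W'$;
\item its designated balls of sign $s$ and radius $r$ have weight at most $M'/6+M'/100\leq 0.18M'$.
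\end{enumerate}

Perform this step on $H$ with $(W',M',r,s)=(W,M,\rho-2d,+)$.
Then perform it on each of the two parts with $(W',M',r,s)=(1.01W,1.01M,\rho-4d,-)$.
The second step adds at most $0.0101W$ to the weight of a part, and at most $0.0101M$ to the weight of a designated ball of radius $\rho-4d$.

Let $H''$ be one of the four resulting parts.
It has weight at most $1.0201W$, and its designated balls of radius $\rho-4d$ have weight at most $1.0201M$.
If (i) held at one of the two steps leading to $H''$, then the weight of $H''$ is at most
\[
\max\{0.91+0.0101,\;0.91\cdot1.01\}\,W=0.9201W.
\]
Since $0.9201\cdot1.0201<0.94$, the part $H''$ is reduced.
Otherwise (ii) held at both steps, once for each sign.
Then all designated balls of radius $\rho-4d$ in $H''$ have weight at most
\[
\max\{0.18+0.0101,\;0.18\cdot1.01\}\,M\leq M/5.
\]
Since $1.0201/5<0.94$, the part $H''$ is again reduced.
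\end{subproof}

Split $H$ according to Claim~\ref{claim:heavy} or Claim~\ref{claim:light}.
Extend the colouring of each reduced part by the induction hypothesis.
In the case of Claim~\ref{claim:heavy}, extend the colouring of the third part arbitrarily.
By Lemma~\ref{lem:split}, every monochromatic strong component of $H$ is a monochromatic strong component of a part.
Distances in $H$ are at most distances in a part, so all these components have weak diameter at most $4.5\cdot 10^5\,t$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $t=2\sqrt n$.
At most $\sqrt n$ vertices are coloured, so $w_t(V(D))\leq n+t\sqrt n\leq t^2$.
Hence $D$ is $t$-light, with $W=M=t^2$, and Theorem~\ref{thm:light} applies.
\end{proof}

\subsection{Bounds on the digirth and the dichromatic number}\label{subsec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $D$ be a digraph of order $n$ with $\dic(D)\geq 3$, and take a $2$-colouring given by Theorem~\ref{thm:diam}.
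It has a monochromatic directed cycle, so some monochromatic strong component contains an arc $xy$.
This arc and a shortest directed path from $y$ to $x$ in $D$ form a directed cycle of length at most $9\cdot10^5\sqrt n+1\leq 10^6\sqrt n$.
The lower bound on $G(2,n)$ is that of Theorem~\ref{thm:KLMR}.
\end{proof}

The same argument shows more: if the digirth exceeds $10^6\sqrt n$, then any $2$-colouring of at most $\sqrt n$ vertices extends to a $2$-colouring with no monochromatic directed cycle.
Theorem~\ref{thm:diam} also gives a directed counterpart of the case $k=2$ of Theorem~\ref{thm:KST}.

\begin{corollary}
Let $D$ be a digraph of order $n$.
If $\dic(D\langle X\rangle)\leq c$ for every set $X$ of weak diameter at most $9\cdot10^5\sqrt n$ in $D$, then $\dic(D)\leq 2c$.
\end{corollary}
\begin{proof}
Take a $2$-colouring given by Theorem~\ref{thm:diam}.
Every directed cycle inside a colour class lies in a monochromatic strong component, so each colour class induces a subdigraph of dichromatic number at most $c$.
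\end{proof}

For more colours, we combine Theorem~\ref{thm:girth} with the theorem of Seymour mentioned in the introduction.
A \emph{fractional packing} assigns nonnegative numbers to the directed cycles so that the sum over the cycles through any vertex is at most $1$.
Its \emph{value} is the sum of all these numbers.

\begin{theorem}[Seymour~\cite{Sey95}]\label{thm:seymour}
There is a constant $c_0$ such that the following holds for all $p\geq 1$.
If every fractional packing in a digraph has value at most $p$, then some set of at most $c_0\,p\log(4p)\log\log(4p)$ vertices meets all its directed cycles.
\end{theorem}

\begin{corollary}\label{cor:k}
There is a constant $C$ such that, for all $n\geq 4$ and $k\geq 2$,
\[
G(k,n)\leq C\,(\log n\log\log n)^{1-2/k}\,n^{1/k}.
\]
\end{corollary}
\begin{proof}
Let $D$ be a digraph of order $n$ and digirth $g$ with $\dic(D)>k$, and set $\ell=c_0\log(4n)\log\log(4n)$.
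We construct induced subdigraphs $D_0=D,D_1,\dots,D_{k-2}$ such that $\dic(D_i)>k-i$ and $|V(D_i)|\leq n(\ell/g)^i$.

Suppose that $D_i$ is defined and that $i<k-2$.
It has a directed cycle, so $p=|V(D_i)|/g$ satisfies $1\leq p\leq n$.
Every fractional packing in $D_i$ has value at most $p$.
By Theorem~\ref{thm:seymour}, some set $X$ of at most $p\ell$ vertices meets all directed cycles of $D_i$.
As $D_i-X$ is acyclic, we can take $D_{i+1}=D_i\langle X\rangle$.

Now $\dic(D_{k-2})\geq 3$, so Theorem~\ref{thm:girth} gives $g^2\leq 10^{12}\,n(\ell/g)^{k-2}$.
Therefore $g\leq 10^{12/k}\ell^{1-2/k}n^{1/k}$, and the result follows.
\end{proof}

We expect that the remaining logarithmic factor is not needed either.
Our splitting operation gives disjoint sets of colours to the two sides of a cut, and this is where the proof is specific to two colours.

\begin{conjecture}
For every fixed $k\geq 3$, $G(k,n)=O(n^{1/k})$.
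\end{conjecture}

\begin{thebibliography}{9}

\bibitem{ACH+19}
P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S. Moura, and S.~Thomass\'e.
\newblock Subdivisions in digraphs of large out-degree or large dichromatic number.
\newblock {\em Electronic Journal of Combinatorics}, 26(3):P3.19, 2019.

\bibitem{BNW22}
A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen.
\newblock Negative-weight single-source shortest paths in near-linear time.
\newblock In {\em Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science}, pages 600--611, 2022.

\bibitem{KLMR13}
P.~Keevash, Z.~Li, B.~Mohar, and B.~Reed.
\newblock Digraph girth via chromatic number.
\newblock {\em SIAM Journal on Discrete Mathematics}, 27(2):693--696, 2013.

\bibitem{KST84}
H.~A. Kierstead, E.~Szemer\'edi, and W.~T. Trotter.
\newblock On coloring graphs with locally small chromatic number.
\newblock {\em Combinatorica}, 4:183--185, 1984.

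\bibitem{NL82}
V.~Neumann-Lara.
\newblock The dichromatic number of a digraph.
\newblock {\em Journal of Combinatorial Theory, Series B}, 33:265--270, 1982.

\bibitem{Pap20}
P.~Papasoglu.
\newblock Uryson width and volume.
\newblock {\em Geometric and Functional Analysis}, 30:574--587, 2020.

\bibitem{Sey95}
P.~D. Seymour.
\newblock Packing directed circuits fractionally.
\newblock {\em Combinatorica}, 15:281--288, 1995.

\end{thebibliography}

\end{document}
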